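# Duflo theorems for higher centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Tamaroff asked whether the theorems of Duflo and Pevzner–Torossian extend to the $A_\infty$-envelope of an $L_\infty$-algebra and to its $\infty$-centre. We prove Duflo's theorem for the $\infty$-centre of the envelope of every non-negatively graded minimal $L_\infty$-algebra, with no finiteness assumption. We also prove a relative Pevzner–Torossian theorem, for an arbitrary dg Lie algebra and an ideal with finite-dimensional homology. As a consequence, the rational loop product of every closed simply connected manifold respects the Hodge decomposition modulo a nilpotent ideal.

## Introduction

Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field of characteristic zero. Duflo [Du] showed that the symmetrization map $\operatorname{sym}:S(\mathfrak g)\to U(\mathfrak g)$ becomes multiplicative on invariants once it is corrected by a differential operator built from the traces $\operatorname{tr}(\operatorname{ad}x)^{2k}$. Kontsevich [Ko] and Pevzner–Torossian [PT] extended this to an isomorphism of algebras $H^*(\mathfrak g,S(\mathfrak g))\to H^*(\mathfrak g,U(\mathfrak g))$.

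For a minimal $L_\infty$-algebra $\mathfrak g$, the derived Poincaré–Birkhoff–Witt theorem of [KT] gives a minimal $A_\infty$-model of the universal envelope, whose underlying algebra is $U(\mathfrak g,l_2)$. Following Briggs and Gélinas [BG], the $\infty$-centre $Z_\infty(\mathfrak g)$ of this model is the image in $U(\mathfrak g,l_2)$ of its Hochschild cohomology. Section 3.2 of [KT] asks for Duflo and Pevzner–Torossian theorems in this setting.

For finite-dimensional $\mathfrak g$, such theorems follow from the formality theorem for dg manifolds; see Shoikhet [Sh] and Liao–Stiénon–Xu [LSX]. Berest, Ramadoss and Zhang [BRZ] applied this to the string topology of rationally elliptic manifolds. However, the homotopy Lie algebra of every rationally hyperbolic space is infinite-dimensional. The traces in Duflo's formula are then undefined, and there is an obstruction to writing a formality morphism without traces [W].

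Write $\operatorname{Inv}_\infty(\mathfrak g)$ for the image of $H^*(\mathfrak g,S(\mathfrak g))$ in $S(\mathfrak g)$. It consists of the polynomials that are invariant up to coherent homotopy. Our first result is the following.

**Theorem.** *Let $\mathfrak g$ be a minimal $L_\infty$-algebra of any dimension. Assume that the projection onto its degree zero part $\mathfrak g_0$ extends to an $L_\infty$-morphism. This holds if $\mathfrak g$ is non-negatively graded, and also if $\mathfrak g_0=0$. Then Duflo's formula defines an isomorphism of algebras*
$$\operatorname{Inv}_\infty(\mathfrak g)\longrightarrow Z_\infty(\mathfrak g).$$

The second result concerns all of Hochschild cohomology and has no hypothesis on the grading.

**Theorem.** *Let $L$ be any dg Lie algebra, and let $\mathfrak a$ be a dg ideal with finite-dimensional homology. Duflo's formula, with traces taken on $\mathfrak a$, gives an isomorphism of algebras $H^*(L,S\mathfrak a)\to H^*(L,U\mathfrak a)$ and an isomorphism of modules over these algebras*
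$$H^*(L,SL)\longrightarrow HH^*(UL).$$

The case $\mathfrak a=L$ recovers the finite-dimensional theorem. Topologically, the first result gives the following.

**Corollary.** *For every closed simply connected manifold $X$, the image of the intersection map $H_{*+\dim X}(\mathcal LX;\mathbb Q)\to H_*(\Omega X;\mathbb Q)$ is graded, as an algebra, by Hodge weight. The power maps of $\Omega X$ act on it by algebra automorphisms.*

These results do not settle the question of [KT] in full. We do not obtain the first theorem for all $\mathbb Z$-graded $L_\infty$-algebras. We also make no claim about the product of two arbitrary Hochschild classes in infinite dimension.

The proofs rest on two classical ideas. One is that an invariant polynomial is supported on a finite-dimensional ideal, as in the work of Bergen and Passman [BP]. The other is the Kashiwara–Vergne method [KV, AM, AT]. What we add is that both can be used inside the derived category of $L$-modules, where only a finite part of the adjoint module needs to have a trace.

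**Structure.** Section 1 gives a criterion for the Duflo isomorphism between $\infty$-centres. Section 2 verifies the criterion, proves the relative Pevzner–Torossian theorem and treats string topology. Section 3 records what remains open.

**Notation and conventions.** The ground field $\Bbbk$ has characteristic zero, gradings are homological, and the Koszul sign rule applies throughout. We write $\operatorname{str}$ for the supertrace. We set
$$b_{2k}=\frac{B_{2k}}{4k\,(2k)!},\qquad\text{so that}\qquad \sum_{k\ge1}b_{2k}u^{2k}=\frac12\log\frac{\sinh(u/2)}{u/2}.$$

## 1. The derived Duflo property

Fix a dg Lie algebra $L$ and put $\pi=H(L)$. For a minimal $L_\infty$-algebra $\mathfrak g$ we take the rectification $L=\mathcal L\mathcal C(\mathfrak g)$. Then $\pi=(\mathfrak g,l_2)$, and $UL=\Omega\mathcal C(\mathfrak g)$ is $A_\infty$-quasi-isomorphic to the envelope of $\mathfrak g$ by [KT, Section 2]. Everything below is invariant under quasi-isomorphisms of $L$, so we may work with this model.

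Let $\mathcal D$ be the derived category of dg $L$-modules. The tensor product over $\Bbbk$ is exact, so $\mathcal D$ is symmetric monoidal and homology is a symmetric monoidal functor. For a module $M$ we have
$$H^*(L,M)=\bigoplus_n\operatorname{Hom}_{\mathcal D}(\Bbbk,M[n]).$$
The ***derived invariants*** $I(M)\subseteq H(M)$ are the classes $H(f)(1)$ with $f\in H^*(L,M)$. Three facts follow directly from this definition:

- every morphism of $\mathcal D$ preserves derived invariants;
- $I(M)\otimes I(N)\subseteq I(M\otimes N)$;
- $I(M)\subseteq H(M)^\pi$.

We give $SL$ and $UL$ the adjoint action. Symmetrization $SL\to UL$ is an isomorphism of dg modules, and on homology it is the symmetrization $S(\pi)\to U(\pi)$ [Q, Appendix B]. We put $\operatorname{Inv}_\infty=I(SL)$, and we let $Z_\infty$ be the image of $HH^*(UL)$ in $U(\pi)$.

**Lemma 1.1.** *The space $\operatorname{Inv}_\infty$ is a subalgebra of $S(\pi)^\pi$, homogeneous for the polynomial degree, and*
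$$Z_\infty=I(UL)=\operatorname{sym}(\operatorname{Inv}_\infty).$$

*Proof.* The multiplication of $SL$, and the projections and inclusions of the summands $S^nL$, are morphisms in $\mathcal D$. This gives the first claim.

Put $B=UL$. The coproduct followed by the antipode in the second factor is an algebra map $B\to B\otimes B^{\mathrm{op}}$. The target is free over $B$, and inducing $\Bbbk$ along this map gives the diagonal bimodule. By adjunction,
$$HH^*(B)\cong H^*(L,B).$$
The unit of the adjunction sends $1$ to $1$, so this isomorphism commutes with the two maps to $H(B)$. Hence $Z_\infty=I(UL)$. Finally, $\operatorname{sym}$ is an isomorphism in $\mathcal D$. ∎

Under this standard identification, the Hochschild cup product is the product induced by the multiplication of $UL$.

We now recall the classical theorem. For a linear form $\theta$ on $S^kV$, let $\partial(\theta)$ be the constant coefficient operator $(\theta\otimes1)\Delta$ on $S(V)$. If $V$ is a finite-dimensional graded Lie algebra, put
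$$j_V(x)=\exp\sum_{k\ge1}b_{2k}\operatorname{str}_V(\operatorname{ad}x)^{2k}.$$
Duflo's theorem states that $\operatorname{sym}\circ\,\partial(j_V)$ is an isomorphism of algebras from $S(V)^V$ onto the centre of $U(V)$. Its extension to Lie superalgebras is due to Kontsevich [Ko, Section 8].

**Lemma 1.2.** *Every $z\in S(\pi)^\pi$ lies in $S(V)$ for some finite-dimensional graded ideal $V\subseteq\pi$. The element*
$$\operatorname{Duf}(z)=\operatorname{sym}\big(\partial(j_V)z\big)$$
*does not depend on $V$, and $\operatorname{Duf}:S(\pi)^\pi\to U(\pi)$ is an injective map of algebras.*

*Proof.* We may assume that $z$ is homogeneous and lies in $S^n\pi$ with $n\geq1$. View it as a symmetric tensor in $\pi^{\otimes n}$. For a homogeneous linear form $\varphi$ on $\pi^{\otimes(n-1)}$, put $z_\varphi=(1\otimes\varphi)z$. These elements span a finite-dimensional graded subspace $V$, and $z\in S^nV$.

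For $x\in\pi$, applying $1\otimes\varphi$ to the equation $x\cdot z=0$ gives $[x,z_\varphi]=\pm z_{\varphi\circ x}$. Thus $V$ is an ideal.

Suppose that $V\subseteq V'$ are two such ideals. An element of $V$ maps $V'$ into $V$. Hence a non-empty product of operators $\operatorname{ad}v$ with $v\in V$ has the same supertrace on $V$ as on $V'$, and $j_{V'}$ restricts to $j_V$ on $V$. Since the sum of two finite-dimensional ideals is another one, $\operatorname{Duf}$ is well defined. Any two invariants lie in a common $S(V)^V$, so the remaining claims follow from the classical theorem. ∎

We say that $L$ is ***derived Duflo*** if $\operatorname{Duf}(\operatorname{Inv}_\infty)=Z_\infty$. In that case $\operatorname{Duf}$ is an isomorphism between these two algebras.

The difficulty is that the ideal $V$ only exists in homology. It need not lift to a submodule of $L$, so there is no evident reason for $\partial(j_V)$ to preserve derived invariants. It is enough, however, to lift the character of $V$.

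We say that $L$ ***has enough characters*** if, for every finite-dimensional graded ideal $V\subseteq\pi$, there is a dg $L$-module $M$ with finite-dimensional homology such that
$$\operatorname{str}_{H(M)}(v_1\cdots v_k)=\operatorname{str}_V(\operatorname{ad}v_1\cdots\operatorname{ad}v_k)\qquad(k\ge1,\ v_i\in V).\tag{1}$$

**Theorem 1.1.** *Every dg Lie algebra with enough characters is derived Duflo.*

*Proof.* We proceed in three steps.

**Step 1.** Let $M$ be a module with finite-dimensional homology. The natural map $M\otimes M^*\to\operatorname{Hom}_\Bbbk(M,M)$ is a quasi-isomorphism of modules. Hence $M$ is dualizable in $\mathcal D$, with dual $M^*$.

The action $L\otimes M\to M$ is a morphism of modules. Iterating it $k$ times, taking the trace over $M$ and restricting to symmetric tensors, we get a morphism
$$\theta_k:S^kL\to\Bbbk\quad\text{in }\mathcal D.$$
Homology is symmetric monoidal, so $H(\theta_k)$ is the polynomial $x\mapsto\operatorname{str}_{H(M)}(x^k)$.

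**Step 2.** The coproduct of $SL$ is a morphism of modules. Hence $\partial(\theta_k)=(\theta_k\otimes1)\Delta$ is an endomorphism of $SL$ in $\mathcal D$. These endomorphisms commute with each other and lower the polynomial degree. Therefore
$$\partial(j_M)=\exp\sum_{k\ge1}b_{2k}\,\partial(\theta_{2k})\tag{2}$$
is a finite sum on each $S^nL$. It defines an automorphism of $SL$ in $\mathcal D$, whose inverse is obtained by changing the sign of the exponent. Both the automorphism and its inverse preserve $\operatorname{Inv}_\infty$.

**Step 3.** Let $V$ be a finite-dimensional graded ideal, and choose $M$ as in (1). By Step 1, the map that $\partial(j_M)$ induces on $S(\pi)$ preserves $S(V)$ and agrees there with $\partial(j_V)$. By Step 2, $\partial(j_V)$ is therefore a bijection of $\operatorname{Inv}_\infty\cap S(V)$ onto itself.

By Lemma 1.2, these subspaces exhaust $\operatorname{Inv}_\infty$. Hence
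$$\operatorname{Duf}(\operatorname{Inv}_\infty)=\operatorname{sym}(\operatorname{Inv}_\infty),$$
and this is $Z_\infty$ by Lemma 1.1. ∎

## 2. Applications

### 2.1. Duflo's theorem for the $\infty$-centre

**Theorem 2.1.** *Let $\mathfrak g$ be a minimal $L_\infty$-algebra. Suppose that either*

1. *the projection $\mathfrak g\to\mathfrak g_0$ is the linear part of an $L_\infty$-morphism to the Lie algebra $(\mathfrak g_0,l_2)$, or*
2. *$\mathfrak g$ is finite-dimensional.*

*Then $\operatorname{Duf}:\operatorname{Inv}_\infty(\mathfrak g)\to Z_\infty(\mathfrak g)$ is an isomorphism of algebras. The first condition holds if $\mathfrak g$ is non-negatively graded or if $\mathfrak g_0=0$.*

*Proof.* We check that $L=\mathcal L\mathcal C(\mathfrak g)$ has enough characters. Let $V\subseteq\pi$ be a finite-dimensional graded ideal.

In the second case take $M=L$. Elements of $V$ map $\pi$ into $V$, which gives (1).

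In the first case, the $L_\infty$-morphism corresponds to a map of dg Lie algebras $\rho:L\to\mathfrak g_0$ that induces the projection on homology. Let $M$ be $V$ with zero differential, on which $L$ acts through $\rho$ and the adjoint action of $\mathfrak g_0$. The two sides of (1) agree when all the $v_i$ have degree zero. The left side vanishes as soon as some $v_i$ is homogeneous of non-zero degree, and we must show the same for the right side.

The subspace $\mathfrak n=\bigoplus_{i\ne0}\mathfrak g_i$ is the kernel of $H(\rho)$, so it is an ideal of $\pi$. Its homogeneous elements act nilpotently on the finite-dimensional graded space $V$, and the resulting set of operators is closed under graded commutators.

Jacobson's form of Engel's theorem [J, Chapter II, §2] says that such a set generates a nilpotent associative algebra. Thus $V\supseteq\mathfrak nV\supseteq\mathfrak n^2V\supseteq\cdots$ is a finite filtration. It is stable under $\pi$ because $\mathfrak n$ is an ideal, and $\mathfrak n$ acts by zero on its quotients. A product of operators with one factor in $\mathfrak n$ therefore has supertrace zero. This proves (1), and Theorem 1.1 applies.

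Finally, let $\mathfrak g$ be non-negatively graded. The operation $l_k$ has degree $k-2$, so for $k\ge3$ it takes values in positive degrees. The bracket $l_2(x,y)$ has degree zero only if $x$ and $y$ both do. Hence the projection onto $\mathfrak g_0$ is a strict morphism. When $\mathfrak g_0=0$, the zero morphism works. ∎

**Corollary 2.1.** *If $\mathfrak g_0=0$, then symmetrization is itself an isomorphism of algebras $\operatorname{Inv}_\infty(\mathfrak g)\to Z_\infty(\mathfrak g)$. In particular,*
$$Z_\infty(\mathfrak g)=\bigoplus_n Z_\infty(\mathfrak g)\cap\operatorname{sym}(S^n\mathfrak g)$$
*is a grading of algebras.*

*Proof.* In the preceding proof we have $\mathfrak n=\pi$, so $j_V=1$ for every $V$. The grading comes from Lemma 1.1. ∎

### 2.2. A relative Pevzner–Torossian theorem

We first recall the Kashiwara–Vergne theorem, in the differential form used in [KV]. It was proved by Alekseev and Meinrenken [AM]. For its formulation in terms of cyclic words, see [AT].

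Write $\operatorname{ch}$ for the Campbell–Hausdorff series, and $\operatorname{tr}(w)$ for the cyclic word represented by an associative word $w$ in $x$ and $y$. Put
$$Z_t=t^{-1}\operatorname{ch}(tx,ty),\qquad \ell_t=\sum_{k\geq1} b_{2k}t^{2k}\operatorname{tr}\big(x^{2k}+y^{2k}-Z_t^{2k}\big).$$

Given two Lie series $F$ and $G$, consider the derivation
$$v=[F,x]\cdot\partial_x+[G,y]\cdot\partial_y$$
and its divergence
$$\operatorname{div}v=\operatorname{tr}\big(e\mapsto\partial_xF\cdot[e,x]\big)+\operatorname{tr}\big(e\mapsto\partial_yG\cdot[e,y]\big).$$
Here each operator is a series in $\operatorname{ad}x$ and $\operatorname{ad}y$, read as a series of cyclic words in $x$ and $y$.

The theorem provides Lie series $F_t$ and $G_t$, with coefficients polynomial in $t$, whose derivation $v_t$ satisfies
$$\frac{d}{dt}Z_t=v_t(Z_t),\qquad \frac{d}{dt}\ell_t=v_t(\ell_t)+\operatorname{div}v_t.\tag{3}$$
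The second equation is an identity of cyclic words. It may therefore be evaluated in any module that has a trace, and not only in the adjoint module.

Now let $\mathfrak a\subseteq L$ be a dg ideal with finite-dimensional homology. Formula (2) with $M=\mathfrak a$ defines isomorphisms in $\mathcal D$,
$$D=\operatorname{sym}\circ\,\partial(j_{\mathfrak a}):\quad SL\to UL,\qquad S\mathfrak a\to U\mathfrak a,$$
and they are compatible with the inclusions.

**Theorem 2.2.** *For all $\varphi\in H^*(L,S\mathfrak a)$ and $\psi\in H^*(L,SL)$,*
$$D(\varphi\psi)=D(\varphi)D(\psi)\quad\text{in }HH^*(UL).$$
*If $\psi\in H^*(L,S\mathfrak a)$, the same identity holds in $H^*(L,U\mathfrak a)$.*

*Proof.* We describe morphisms out of $S\mathfrak a\otimes SL$ by their values on $e^x\otimes e^y$, where $x$ stands for an input from $\mathfrak a$ and $y$ for an input from $L$. The meaning of this notation is as follows.

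- A word with $m$ letters $x$ and $n$ letters $y$ defines a morphism in $\mathcal D$ out of $S^m\mathfrak a\otimes S^nL$, by symmetrizing its inputs.
- A Lie word takes values in $L$. It takes values in $\mathfrak a$ if it contains the letter $x$.
- A cyclic word takes values in $\Bbbk$: we let its letters act on the dualizable module $\mathfrak a$ and take the trace.

These rules respect antisymmetry, the Jacobi identity and cyclic invariance. All the series below are finite on each summand $S^m\mathfrak a\otimes S^nL$.

**Step 1.** Define $\mu_t:S\mathfrak a\otimes SL\to SL$ by
$$\mu_t(e^x\otimes e^y)=\exp(\ell_t)\,e^{Z_t}.$$
On each summand this is a polynomial in $t$, and $\mu_0$ is the commutative product. We have $\partial(j_{\mathfrak a})e^y=j_{\mathfrak a}(y)e^y$, so the Campbell–Hausdorff formula gives
$$\mu_1=D^{-1}\circ m_{UL}\circ(D\otimes D).$$
It remains to prove that $(\mu_1-\mu_0)\circ(\varphi\otimes\psi)=0$.

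**Step 2.** For a module $N$, the action $a_N:L\otimes N\to N$ is natural for maps of dg modules, and hence for morphisms of $\mathcal D$. Since $a_\Bbbk=0$, every $f\in H^*(L,N)$ satisfies
$$a_N\circ(1\otimes f)=0.\tag{4}$$

Restrict the actions on the two factors to $\mathfrak a$, and dualize $\mathfrak a$. This gives morphisms
$$\delta_1,\delta_2:S\mathfrak a\otimes SL\to\mathfrak a^*\otimes S\mathfrak a\otimes SL.$$
By (4), both of them annihilate $\varphi\otimes\psi$.

Let $P$ be a Lie series in which every term contains $x$, so that $P$ takes values in $\mathfrak a$. Define
$$c_P(\xi\otimes e^x\otimes e^y)=\langle\xi,P(x,y)\rangle\,e^x\otimes e^y.$$
The action of $e\in\mathfrak a$ on $e^x$ is the derivative of $e^x$ in the direction $[e,x]$, and similarly for $e^y$. The Leibniz rule therefore gives
$$\begin{aligned}
c_P\delta_1(e^x\otimes e^y)&=\Big([P,x]\cdot\partial_x+\operatorname{tr}_{\mathfrak a}\big(e\mapsto\partial_xP\cdot[e,x]\big)\Big)(e^x\otimes e^y),\\
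c_P\delta_2(e^x\otimes e^y)&=\Big([P,y]\cdot\partial_y+\operatorname{tr}_{\mathfrak a}\big(e\mapsto\partial_yP\cdot[e,y]\big)\Big)(e^x\otimes e^y).
\end{aligned}\tag{5}$$

**Step 3.** The only Lie words without the letter $x$ are the multiples of $y$. Write
$$F_t=\alpha_ty+F_t^+,\qquad G_t=\beta_ty+G_t^+,$$
where every term of $F_t^+$ and $G_t^+$ contains $x$. Setting $x=0$ in the second equation of (3) gives $\beta_t\operatorname{tr}(y)=0$, so $\beta_t=0$.

The term $\alpha_ty$ of $F_t$ contributes nothing to the divergence. The operator
$$R(e^x\otimes e^y)=[y,x]\cdot\partial_x(e^x\otimes e^y)$$
splits off one factor $L$ from $SL$ and lets it act on $S\mathfrak a$. Hence $R$ also annihilates $\varphi\otimes\psi$, by (4).

Put
$$T_t=\alpha_tR+c_{F_t^+}\delta_1+c_{G_t^+}\delta_2.$$
By (5), $T_t$ acts on $e^x\otimes e^y$ as $v_t+\operatorname{div}v_t$. The equations (3) now give
$$\frac d{dt}\mu_t=\mu_t\circ T_t.$$
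Integrate this polynomial identity from $0$ to $1$ on each summand. We obtain
$$\mu_1-\mu_0=A_0R+A_1\delta_1+A_2\delta_2$$
for some morphisms $A_0,A_1,A_2$ of $\mathcal D$. The right side annihilates $\varphi\otimes\psi$, which proves the first identity.

For the second identity, run the same argument with $y$ an input from $\mathfrak a$. Then $\mu_t$ takes values in $S\mathfrak a$. ∎

### 2.3. String topology

Let $X$ be a closed simply connected manifold of dimension $d$, and let $L$ be its Quillen model. Then $\pi=\pi_*(\Omega X)\otimes\mathbb Q$ is positively graded, and $H_*(\Omega X;\mathbb Q)=U(\pi)$. We call $\operatorname{sym}(S^n\pi)$ the part of Hodge weight $n$.

The intersection map
$$\mathbb H_*(\mathcal LX)=H_{*+d}(\mathcal LX;\mathbb Q)\longrightarrow H_*(\Omega X;\mathbb Q)$$
is a map of algebras with nilpotent kernel [FTV], and its image is $Z_\infty$ [BG]. Félix and Thomas [FT] showed that the loop product respects the Hodge filtration. For rationally elliptic $X$ it respects the Hodge grading [BRZ].

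**Corollary 2.2.** *For every closed simply connected $X$, the image of the intersection map is isomorphic as an algebra to $\operatorname{Inv}_\infty\subseteq S(\pi)$, and it is graded by Hodge weight. For $m\ge1$, the $m$-th power map of $\Omega X$ acts on it by an algebra automorphism.*

*Proof.* The first sentence is Corollary 2.1. On $U(\pi)$, the power map acts as the $m$-fold coproduct followed by the $m$-fold product. This operator is multiplication by $m^n$ on $\operatorname{sym}(S^n\pi)$. ∎

Theorem 2.2 gives information before passing to the quotient. Write
$$HH^*_{(n)}=H^*(L,\operatorname{sym}S^nL)$$
for the Hodge summands of $HH^*(UL)$.

**Corollary 2.3.** *Let $F\to X\to B$ be a fibration of simply connected spaces, with $\pi_*(F)\otimes\mathbb Q$ finite-dimensional. Model $X\to B$ by a surjection of positively graded dg Lie algebras $L\to L_B$, and let $\mathfrak a$ be its kernel. Then the image of $H^*(L,S^m\mathfrak a)$ in $HH^*(UL)$ multiplies $HH^*_{(n)}$ into $HH^*_{(m+n)}$.*

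*Proof.* The homology of $\mathfrak a$ is $\pi_*(\Omega F)\otimes\mathbb Q$, so Theorem 2.2 applies. For $k\ge1$, the module $S^kL$ is concentrated in positive degrees, while $UL$ is non-negatively graded. Thus $S^kL$ has a semifree resolution concentrated in positive degrees, and $\operatorname{Hom}_{\mathcal D}(S^kL,\Bbbk)=0$. All the $\theta_k$ vanish, and so $D=\operatorname{sym}$. ∎

Taking $B$ to be a point recovers the statement of [BRZ] on the cup product. In general, $X$ and $B$ may be rationally hyperbolic.

## 3. Further directions

### 3.1. Unbounded $L_\infty$-algebras

Lemmas 1.1 and 1.2 hold for every $L_\infty$-algebra. They reduce the remaining case of Duflo's theorem for $\infty$-centres to one question: does $\partial(j_V)$ always preserve $\operatorname{Inv}_\infty\cap S(V)$? In the presence of negative degrees, higher brackets can take values in $\mathfrak g_0$, and our construction of the module $M$ no longer applies. We have neither a proof nor a counterexample.

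### 3.2. Higher operations

The proof of Theorem 2.2 takes place in the derived category, so it only sees the cup product. It would be interesting to lift it to cochains, and to compare the actions of $C^*(L,S\mathfrak a)$ and $C^*(L,U\mathfrak a)$ together with their brackets.
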